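\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\blank}{\square}

\begin{document}

\title{The Complexity of State-Register Minimization for Rational Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Appending streaming string transducers compute the rational functions deterministically, using finitely many states and string registers. The least number of registers is known to be computable. The complexity of meeting bounds on states and registers at the same time was left open by Benalioua, Lhote and Reynier. We show that this problem is NP-complete for bounds written in unary and NEXPTIME-complete for bounds written in binary. Both lower bounds hold for every fixed number $k\geq 2$ of registers, and for total functions with a one-letter output alphabet. The proofs use functions for which choosing the states amounts to covering a set of points by axis-parallel lines. We also show that the corresponding problem for bimachines, with unary bounds, is NP-complete. In fact, for every $\epsilon>0$ it is NP-hard to distinguish total functions that have a bimachine with $m$ states from those that need more than $m^{2-\epsilon}$ states.
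\end{abstract}

\section{Introduction}

Rational functions are the string functions defined by finite-state transducers. In general such a transducer has to guess, and there are two standard ways to avoid guessing. A bimachine \cite{RS91} adds a second deterministic automaton that reads the input backwards. An appending streaming string transducer (aSST), a restricted form of the model in \cite{AC10}, reads the input once and keeps several candidate outputs in registers. In both models the size of a machine has two parameters, and one can be reduced at the expense of the other.

Known minimization methods treat one parameter at a time. The least number of registers can be computed, and the associated decision problem is PSPACE-complete \cite{DRT16}. However, the resulting machine may have very many states. In the \emph{state-register minimization problem} we are given a rational function and two numbers $n$ and $k$, and we ask for an aSST with $n$ states and $k$ registers. Benalioua, Lhote and Reynier \cite{BLR26} list its complexity as open. For total functions and the subclass of aSSTs that corresponds to bimachines they obtain membership in NP, with $n$ and $k$ in unary.

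Here we determine the complexity of the general problem. It is NP-complete for unary bounds and NEXPTIME-complete for binary bounds. The hardness does not come from the domain of the function or from the combinatorics of output words. It is present for total functions with a single output letter, and two registers suffice. In our construction an input prefix describes a point, and the last letter asks for one coordinate. Prefixes can share a state only if their points lie on a common axis-parallel line. Thus a smallest machine yields a smallest cover by lines.

Our second result is the missing lower bound for bimachines. It comes with an almost quadratic gap, so even approximate minimization is NP-hard.

Section~\ref{SecPrelim} fixes the models and the problem. Section~\ref{SecTools} gives the upper bounds and a necessary condition for sharing a state. Line covers are studied in Section~\ref{SecLines} and translated into aSSTs in Section~\ref{SecMain}. Section~\ref{SecBim} deals with bimachines. Earlier results are discussed in Section~\ref{SecComp}, and Section~\ref{SecConc} concludes.

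\section{Formal Preliminaries}\label{SecPrelim}

Throughout, $\Sigma$ and $\Gamma$ are the input and output alphabets, and $\varepsilon$ is the empty word. If $\Gamma=\{1\}$, we identify the word $1^m$ with the number $m$.

A \emph{transducer} is a nondeterministic finite automaton over $\Sigma$ without $\varepsilon$-transitions in which each transition, initial state and final state carries a \emph{label} in $\Gamma^*$. The output of a successful path is the concatenation of its labels. A transducer is \emph{functional} if every input has at most one output, and \emph{unambiguous} if every input has at most one successful path.

\begin{definition}[\cite{BLR26}]
An \emph{aSST} consists of
\begin{itemize}
\item a finite set $Q$ of states, an initial state $q_0$ and a function $\delta:Q\times\Sigma\to Q$,
\item a finite set of registers, each with an initial value in $\Gamma^*$,
\item for each $q\in Q$, $\sigma\in\Sigma$ and register $X$, an update $X:=Yw$, where $Y$ is a register and $w\in\Gamma^*$,
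\item a partial function assigning to states output expressions of the form $Xw$.
\end{itemize}
On reading $\sigma$ in state $q$, the machine performs all updates for $\tuple{q,\sigma}$ simultaneously and moves to $\delta(q,\sigma)$. The result is the value of the output expression of the last state, if there is one.
\end{definition}

An aSST $\mathcal S$ with $n$ states and $k$ registers gives an equivalent transducer $\mathcal T_{\mathcal S}$ on the $nk$ pairs $\tuple{q,X}$. An update $X:=Yw$ for $\tuple{q,\sigma}$ becomes a transition from $\tuple{q,Y}$ to $\tuple{\delta(q,\sigma),X}$ with input $\sigma$ and label $w$. Each pair $\tuple{q_0,X}$ is initial and is labelled with the initial value of $X$. If $q$ has output expression $Xw$, then $\tuple{q,X}$ is final with label $w$. On a successful path the states are determined from left to right and the registers from right to left. Hence $\mathcal T_{\mathcal S}$ is unambiguous.

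We need bimachines only for total functions.

\begin{definition}
A \emph{bimachine} consists of two complete deterministic automata $\tuple{L,s_L,\delta_L}$ and $\tuple{R,s_R,\delta_R}$, and of functions $\lambda:R\to\Gamma^*$, $\psi:L\times\Sigma\times R\to\Gamma^*$ and $\rho:L\to\Gamma^*$. For an input $\sigma_1\dots\sigma_m$ let $l_i=\delta_L^*(s_L,\sigma_1\dots\sigma_i)$ and $r_i=\delta_R^*(s_R,\sigma_m\dots\sigma_{i+1})$. We call $l_i$ the \emph{left state} of $\sigma_1\dots\sigma_i$ and $r_i$ the \emph{right state} of $\sigma_{i+1}\dots\sigma_m$. The output is
$$\lambda(r_0)\,\psi(l_0,\sigma_1,r_1)\cdots\psi(l_{m-1},\sigma_m,r_m)\,\rho(l_m).$$
\end{definition}

\begin{remark}\label{RemBim}
A bimachine can be viewed as an aSST with state set $L$ and registers $X_r$ for $r\in R$. The initial value of $X_r$ is $\lambda(r)$, its update for $\tuple{l,\sigma}$ is
$$X_r:=X_{\delta_R(r,\sigma)}\,\psi(l,\sigma,r),$$
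and the output expression of $l$ is $X_{s_R}\rho(l)$. For total functions, bimachines correspond in this way to the aSSTs with \emph{independent flows and a fixed output register}, and both size parameters are preserved \cite{BLR26}.
\end{remark}

\begin{definition}
An instance of \emph{state-register minimization} consists of a rational function $f$ and numbers $n,k\geq 1$. The function is given by a bimachine, an aSST or an unambiguous transducer, and the alphabets are part of the input. The question is whether some aSST with at most $n$ states and at most $k$ registers computes $f$. We speak of the \emph{unary} or the \emph{binary} problem according to how $n$ and $k$ are written.
\end{definition}

Unused states and registers can be added, so asking for exactly $n$ and $k$ gives the same problem. Both conversions above take polynomial time. It therefore suffices to prove upper bounds for functions given by unambiguous transducers, and lower bounds for functions given by bimachines.

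\section{Short labels and shared states}\label{SecTools}

The numbers $n$ and $k$ do not bound the lengths of the words written in an aSST. We first check that long words are never needed.

\begin{lemma}\label{LemShort}
Let $f$ be computed by a functional transducer whose labels have length at most $c$. If $f$ has an aSST with $n$ states and $k$ registers, then it has such an aSST in which all constant words have length at most $c(2nk+2)$. The same holds for bimachines.
\end{lemma}
\begin{proof}
Let $\mathcal S$ compute $f$. Its constant words are the labels of $\mathcal T_{\mathcal S}$. Replace by $\varepsilon$ every label that occurs on no successful path. This does not change the function, and a bimachine remains a bimachine. Every other label occurs on a successful path with at most $2nk$ transitions. It is thus a factor of some $f(w)$ with $|w|\leq 2nk$, and $|f(w)|\leq c(|w|+2)$. \qed
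\end{proof}

\begin{proposition}\label{PropUpper}
The unary problem is in NP and the binary problem is in NEXPTIME. This remains true if the machine sought has to be a bimachine.
\end{proposition}
\begin{proof}
Let $\mathcal T$ be an unambiguous transducer for $f$. Guess a machine $\mathcal S$ as in Lemma~\ref{LemShort}. Its description has size polynomial in $|\mathcal T|$, $n$ and $k$. It computes $f$ iff $\mathcal T$ and $\mathcal T_{\mathcal S}$ have the same domain and their disjoint union is functional. Equivalence of unambiguous automata is decidable in polynomial time \cite{SH85}, and so is functionality of transducers \cite{GI83,BCPS03}. The total time is polynomial in $|\mathcal T|$, $n$ and $k$. \qed
\end{proof}

\begin{remark}
If $f$ is given by an arbitrary functional transducer, only the comparison of the domains changes. The binary problem stays in NEXPTIME, since there is time for a power set construction. The unary problem becomes PSPACE-complete, for a reason unrelated to registers. The comparison can be done in polynomial space. Conversely, if all labels are $\varepsilon$ and $f(\varepsilon)$ is defined, then the case $n=k=1$ asks whether a nondeterministic automaton accepts $\Sigma^*$.
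\end{remark}

All our lower bounds use the next lemma. It is the one-letter case of the observation behind the squaring test for functionality: pairs of outputs that are made equal by the same continuation have the same delay. See \cite{BCPS03} for words, and \cite{GMS18} for a formulation with joint equalizers in monoids.

\begin{lemma}\label{LemShared}
Let $f:\Sigma^*\to\mathbb N$ be total. For $u,u'\in\Sigma^*$ put
$$\partial_{u,u'}(v):=f(uv)-f(u'v).$$
\begin{enumerate}
\item If $u$ and $u'$ lead to the same state of an aSST for $f$ with $k$ registers, then $\partial_{u,u'}$ takes at most $k$ values.
\item If, in a bimachine for $f$, the words $u,u'$ have the same left state and $v,v'$ have the same right state, then $\partial_{u,u'}(v)=\partial_{u,u'}(v')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u$ and $u'$ lead to the state $q$, with register contents $\nu$ and $\nu'$. Compose the updates along $v$, starting in $q$, with the final output expression. The result has the form $X1^c$, where $X$ and $c$ depend only on $q$ and $v$. Hence $\partial_{u,u'}(v)=\nu(X)-\nu'(X)$, which gives Part~1. For the aSST of Remark~\ref{RemBim} we have $X=X_r$, where $r$ is the right state of $v$. This gives Part~2. \qed
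\end{proof}

\section{Line covers}\label{SecLines}

In this section we introduce the combinatorial problem used in the main reduction, in an explicit and in a succinct form.

\begin{definition}
Let $A$ be a finite set and let $P\subseteq A^d$ be a nonempty set of \emph{points}. Two points are \emph{adjacent} if they differ in exactly one coordinate. A \emph{line} is a nonempty subset of $P$ in which any two distinct points are adjacent. By $\kappa(P)$ we denote the least number of lines that cover $P$.
\end{definition}

Suppose that $p$ differs from $p'$ only in coordinate $i$, and from $p''$ only in coordinate $j\neq i$. Then $p'$ and $p''$ are not adjacent. Hence the points of a line agree outside a single coordinate, which we call its \emph{axis}. A line with one point is given an arbitrary axis.

\begin{definition}
A \emph{layered automaton} of depth $d$ is a trimmed nondeterministic automaton whose states are divided into layers $0,\dots,d$. Layer $0$ consists of the initial state, layer $d$ consists of the final states, and each transition leads from one layer to the next.
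\end{definition}

Such an automaton over $A$ accepts a subset of $A^d$, which may be exponentially larger than the automaton.

We now encode vertex covers by line covers. The dimension has to stay small even for very large graphs, so we work with short names for the vertices.

\begin{definition}
A \emph{named graph} is a graph $G=\tuple{V,E}$ with $E\neq\emptyset$ and $V\subseteq\{1,\dots,g\}\times\{0,1\}^m$, where $m\geq 2$. A vertex $\tuple{i,\alpha}$ has \emph{class} $i$ and \emph{name} $\alpha$. We require that
\begin{enumerate}
\item the names of distinct vertices of one class differ in at least two positions,
\item no edge lies within a class, and each vertex has at most one neighbour in each class.
\end{enumerate}
An edge between the classes $i<j$ has \emph{type} $\tuple{i,j}$.
\end{definition}

By Condition~2, distinct edges of the same type have no common vertex.

The points for $G$ have $gm+2$ coordinates. They consist of $g$ \emph{blocks} in $\{0,1,\blank\}^m$, a coordinate $c$ holding a type, and a coordinate $c'$ holding a type or $\blank$. For a name $\alpha$, let $\alpha[h]$ consist of the first $h$ bits of $\alpha$ followed by $m-h$ symbols $\blank$.

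Let $e$ be an edge of type $\tau=\tuple{i,j}$ with ends $\tuple{i,\alpha}$ and $\tuple{j,\beta}$. Write $(x,y,z)$ for the point that has $x$ in block $i$, $y$ in block $j$, $\blank^m$ in all other blocks, $c=\tau$ and $c'=z$. The \emph{chain} of $e$ consists of the $2m+3$ points
\begin{align*}
e_0&=(\alpha,\beta[0],\blank),\\
e_{1+h}&=(\alpha,\beta[h],\tau) &&(0\leq h\leq m),\\
e_{m+1+h}&=(\alpha[m-h],\beta,\tau) &&(1\leq h\leq m),\\
e_{2m+2}&=(\alpha[0],\beta,\blank).
\end{align*}
We call $e_0$ a \emph{terminal} at $\tuple{i,\alpha}$ and $e_{2m+2}$ a terminal at $\tuple{j,\beta}$. The other points are \emph{inner} points. Let $P_G$ be the union of all chains.

\begin{lemma}\label{LemAdj}
The chains are pairwise disjoint. Two distinct points of $P_G$ are adjacent iff they are consecutive in a chain or are terminals at the same vertex.
\end{lemma}
\begin{proof}
Consider first one chain. The steps from $e_1$ to $e_{2m+1}$ change $2m$ different block coordinates, one at a time. Each terminal differs from its neighbour in the chain only in $c'$. Hence the two terminals differ in $2m\geq 4$ coordinates, and any other pair $e_r,e_s$ differs in exactly $|r-s|$ coordinates.

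Next let $p$ and $p'$ belong to distinct edges of the same type. One block of $p$ is the full name $\alpha$ of an end of its edge. The same block of $p'$ is $\alpha'[h]$ for some $h$, where $\alpha'$ names another vertex of that class. These blocks differ wherever $\alpha$ and $\alpha'$ differ, hence in at least two positions.

Finally let $p$ and $p'$ belong to edges of different types. They differ in $c$, so they are adjacent iff all other coordinates agree. They agree in $c'$ iff both are terminals. Two terminals have the same blocks iff they lie at the same vertex. \qed
\end{proof}

The next proof follows the familiar argument that subdividing an edge twice raises the vertex cover number by one \cite{Pol74}. We write $\mathrm{vc}(G)$ for this number.

\begin{lemma}\label{LemVC}
$\kappa(P_G)=\mathrm{vc}(G)+(m+1)|E|$.
\end{lemma}
\begin{proof}
``$\leq$'': For each vertex of a minimum vertex cover, take the line of all terminals at this vertex. In each chain at least one terminal is now covered. The other $2m+2$ points are covered by $m+1$ consecutive pairs.

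``$\geq$'': Consider a cover by $s$ lines. Say that a line \emph{belongs to} $e$ if it contains an inner point of the chain of $e$. By Lemma~\ref{LemAdj}, such a line lies in this chain and has at most two points. The chain has $2m+1$ inner points, so at least $m+1$ lines belong to $e$.

Each remaining line consists of terminals at one vertex. Let $C$ be the set of these vertices. If an edge $e$ has no end in $C$, then all $2m+3$ points of its chain are covered by lines belonging to $e$, and there are at least $m+2$ of them. Add one end of each such edge to $C$. The result is a vertex cover of size at most $s-(m+1)|E|$. \qed
\end{proof}

\begin{proposition}\label{PropLines}
Deciding whether $\kappa(P)\leq s$ is
\begin{enumerate}
\item NP-hard if $P$ is given as a list and $s\leq|P|$,
\item NEXPTIME-hard if $P$ is given by a layered automaton and $s$ is in binary.
\end{enumerate}
\end{proposition}
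\begin{proof}
1. Deciding whether $\mathrm{vc}(G)\leq s_0$ is NP-hard \cite{Karp72}, and we may assume $1\leq s_0\leq|E|$. Put every vertex in a class of its own and give it the name $00$. Then $P_G$ has $7|E|$ points. By Lemma~\ref{LemVC} we can take $s=s_0+3|E|$.

2. We reduce from square tiling. An instance consists of a finite set $T$ of tiles, relations $H,W\subseteq T^2$, a tile $t_0$, and a number $h\geq 1$ in unary. It asks for a map $\theta:\{0,\dots,2^h-1\}^2\to T$ with $\theta(0,0)=t_0$ such that
$$\tuple{\theta(x,y),\theta(x+1,y)}\in H\quad\text{and}\quad\tuple{\theta(x,y),\theta(x,y+1)}\in W$$
whenever the cells involved exist. This problem is NEXPTIME-complete \cite{Fur84,vEB97}. By adding a tile that fits nowhere we may assume $|T|\geq 2$.

The vertices of $G$ are the triples $\tuple{x,y,t}$, except those with $x=y=0$ and $t\neq t_0$. We join $\tuple{x,y,t}$
\begin{itemize}
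\item to $\tuple{x,y,t'}$ if $t\neq t'$,
\item to $\tuple{x+1,y,t'}$ if $\tuple{t,t'}\notin H$,
\item to $\tuple{x,y+1,t'}$ if $\tuple{t,t'}\notin W$.
\end{itemize}
An independent set has at most one vertex per cell, and those of size $4^h$ are exactly the tilings. Hence a tiling exists iff $\mathrm{vc}(G)\leq|V|-4^h$, where $|V|=(4^h-1)|T|+1$.

Give $\tuple{x,y,t}$ the class $\tuple{x\bmod 3,\,y\bmod 3,\,t}$ and the name
$$x_0x_0y_0y_0\;x_1x_1y_1y_1\;\dots\;x_{h-1}x_{h-1}y_{h-1}y_{h-1},$$
where $x_i$ and $y_i$ are the binary digits of weight $2^i$. Thus $g=9|T|$ and $m=4h$. Condition~1 holds because the digits are doubled. Condition~2 holds because $x$ and $y$ change by at most one along an edge.

For each type, a deterministic automaton of polynomial size can read two names in parallel and decide whether they form an edge of this type. It counts positions and checks the doubling. It also keeps the residues modulo $3$, the carries needed to compare the two cells, and flags for the cell $\tuple{0,0}$. Counting paths in these automata yields $|E|$ in polynomial time.

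Order the coordinates of a point as follows: first $c$ and $c'$, then the first symbols of all blocks, then the second symbols, and so on. An automaton for $P_G$ guesses a type and an index $r\leq 2m+2$. It then guesses two names bit by bit, runs the automaton for this type on them, and checks that its input is the point $e_r$ of the guessed edge $e$. After adding a position counter and trimming, we have a layered automaton of polynomial size. By Lemma~\ref{LemVC}, a tiling exists iff $\kappa(P_G)\leq|V|-4^h+(m+1)|E|$. \qed
\end{proof}

\section{State-register minimization}\label{SecMain}

We can now prove the main results.

\begin{theorem}\label{ThUnary}
The unary state-register minimization problem is NP-complete. For every fixed $k\geq 2$ it is NP-hard already for total functions with a one-letter output alphabet that are given by bimachines.
\end{theorem}

\begin{theorem}\label{ThBinary}
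The binary state-register minimization problem is NEXPTIME-complete. For every fixed $k\geq 2$ it is NEXPTIME-hard under the same restrictions.
\end{theorem}

Both theorems follow from one construction. We explain it for two registers before giving the details.

\subsection{High-level description}

Suppose that a prefix of the input selects one of the points
$$(0,0),\quad(0,1),\quad(0,2),\quad(1,2),\quad(2,2),$$
and that the last letter asks for one coordinate. A machine need not keep the whole point in its state. It can remember whether the point lies on the line $x=0$ or on the line $y=2$, and put the remaining coordinate in a register. The second register stays empty and is used for answers that are known from the state. Thus two states suffice at this stage of the input.

We have to exclude other ways of sharing a register. The points $(0,1)$ and $(1,2)$ lie on a diagonal, and one register could serve both coordinates. To prevent this, we multiply the coordinates by different factors.

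The machine also needs states for reading the point, and we do not know their optimal number. We therefore insert a \emph{tag} between the point and the question, in such a way that different tags can never share a state. Each line then costs one state per tag. With enough tags, one additional line costs more than all states used for reading the point.

\subsection{Formal construction}

Fix $k\geq 2$. We are given a number $s$ and a layered automaton with transition set $\Delta$ that accepts $P\subseteq\{0,\dots,q-1\}^d$, where $q\geq 2$. In this section, a \emph{path} starts in the initial state and is regarded as a word over $\Delta$. It is \emph{full} if it has length $d$. A full path spells a point of $P$.

\medskip
\noindent{\bf Step 1 (the bound).} Let $B$ be the number of paths that are not full, including the empty path. Let $t$ be the least number such that $Z:=2^{t+1}-1>B+2$. We put
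$$n:=sZ+B+2.$$
Note that $n<(s+1)Z$ and $Z\leq 2B+5$. The number $B$ can be computed layer by layer in polynomial time, and $t$ is polynomial in the size of the automaton.

\medskip
\noindent{\bf Step 2 (the alphabet).} Let $D=d+4t$ and $K=(k-1)D$. The alphabet $\Sigma$ consists of
\begin{itemize}
\item the transitions in $\Delta$,
\item the $2t$ \emph{tag letters} $\tuple{i,b}$, where $1\leq i\leq t$ and $b\in\{0,1\}$,
\item the $K$ \emph{questions} $?_{j,r}$, where $1\leq j\leq D$ and $1\leq r\leq k-1$.
\end{itemize}
A \emph{tag} is a word $\tuple{1,b_1}\dots\tuple{i,b_i}$ with $0\leq i\leq t$. There are exactly $Z$ tags. A word is \emph{well-formed} if it consists of a full path, a tag and one question, in this order.

\medskip
\noindent{\bf Step 3 (the vectors).} We define a morphism $\phi:\Sigma^*\to\mathbb N^D$. A transition into layer $j$ with letter $a$ is mapped to $a$ times the $j$-th unit vector. Each tag letter is given two of the last $4t$ coordinates for its own use and is mapped to the sum of these two unit vectors. Questions are mapped to zero.

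For a full path $\pi$ and a tag $z$, all entries of $\phi(\pi z)$ lie in $\{0,\dots,q-1\}$. The first $d$ entries form the point of $\pi$, and the others depend only on $z$. Distinct tags have distinct sets of letters, so their vectors differ in at least two coordinates.

\medskip
\noindent{\bf Step 4 (the function).} Assign the numbers $qK+1,\dots,qK+K$ bijectively to the questions, and let $\mu_{j,r}$ be the number of $?_{j,r}$. For well-formed words put
$$f(\pi\,z\,?_{j,r}):=\mu_{j,r}\cdot\phi(\pi z)_j,$$
and let $f(w):=0$ for all other words $w$.

\subsection{Correctness}

\begin{lemma}\label{LemInput}
A bimachine for $f$ can be constructed in polynomial time.
\end{lemma}
\begin{proof}
Whether a word is well-formed depends only on its first letter, its last letter and its pairs of consecutive letters. The left automaton stores the last letter of the prefix. The right automaton stores the first and the last letter of the suffix. Each has an additional initial state, and a failure state that is entered when a violation is seen. At any position, the two states and the current letter $\sigma$ determine whether the whole word is well-formed and, if so, its question $?_{j,r}$. In this case $\psi$ outputs $\mu_{j,r}\cdot\phi(\sigma)_j$. All other outputs, including those of $\lambda$ and $\rho$, are $0$. Since $\phi$ is a morphism, the outputs add up to $f$. They are polynomially bounded and can be written in unary. \qed
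\end{proof}

\begin{lemma}\label{LemYes}
If $\kappa(P)\leq s$, then $f$ has an aSST with at most $n$ states and $k$ registers.
\end{lemma}
\begin{proof}
Fix a partition of $P$ into at most $s$ lines. The states are the $B$ paths that are not full, the pairs $\tuple{\ell,z}$ of a line and a tag, and two states $\mathit{out}$ and $\mathit{sink}$. The empty path is the initial state. The registers $Y,X_1,\dots,X_{k-1}$ are initially empty, and a register is unchanged unless an update is mentioned. In particular, $Y$ is always empty.

The machine first stores the path read so far. When the path becomes full, let $p$ be its point, $\ell$ the line containing $p$, and $i$ the axis of $\ell$. The machine moves to $\tuple{\ell,\varepsilon}$ and performs
$$X_r:=Y1^{\mu_{i,r}\,p_i}\qquad(1\leq r\leq k-1).$$
A letter $\sigma$ that extends the tag leads from $\tuple{\ell,z}$ to $\tuple{\ell,z\sigma}$.

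A question $?_{j,r}$ leads from $\tuple{\ell,z}$ to $\mathit{out}$. If $j$ is the axis of $\ell$, the update is $X_1:=X_r$. Otherwise $\phi(\pi z)_j$ has the same value $a$ for all full paths $\pi$ whose point lies in $\ell$, and the update is $X_1:=Y1^{\mu_{j,r}\,a}$.

All other transitions lead to $\mathit{sink}$. The output expression is $X_1$ in $\mathit{out}$ and $Y$ in every other state. Exactly the well-formed words lead to $\mathit{out}$, and for them $X_1$ holds the value of $f$. \qed
\end{proof}

\begin{lemma}\label{LemNo}
Every aSST for $f$ with at most $k$ registers has at least $\kappa(P)\,Z$ states.
\end{lemma}
\begin{proof}
We first show that the factors $\mu_{j,r}$ separate differences. Suppose that
$$(qK+i)\,a=(qK+i')\,a'$$
with $1\leq i,i'\leq K$ and integers $0<|a|,|a'|<q$. Then $a$ and $a'$ have the same sign, so $qK\,|a-a'|=|i'a'-ia|<qK$. Hence $a=a'$ and $i=i'$.

Now let $u=\pi z$ and $u'=\pi'z'$ lead to the same state, where $\pi,\pi'$ are full paths and $z,z'$ are tags. We have
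$$\partial_{u,u'}(\varepsilon)=0\quad\text{and}\quad\partial_{u,u'}(?_{j,r})=\mu_{j,r}\bigl(\phi(u)_j-\phi(u')_j\bigr).$$
Assume that $\phi(u)$ and $\phi(u')$ differ in at least two coordinates. By the first paragraph, the questions for two such coordinates give $2(k-1)$ distinct nonzero values. Then $\partial_{u,u'}$ takes at least $2k-1>k$ values, contrary to Lemma~\ref{LemShared}. So $\phi(u)$ and $\phi(u')$ differ in at most one coordinate. Consequently $z=z'$, and the points of $\pi$ and $\pi'$ are equal or adjacent.

For a tag $z$, let $Q_z$ be the set of states reached by the words $\pi z$ with $\pi$ full. We have shown that the $Z$ sets $Q_z$ are pairwise disjoint. For each state in $Q_z$, the points of the paths $\pi$ for which $\pi z$ reaches this state form a line. These lines cover $P$, so $|Q_z|\geq\kappa(P)$. \qed
\end{proof}

\begin{proof}[of Theorems~\ref{ThUnary} and~\ref{ThBinary}]
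The upper bounds are given by Proposition~\ref{PropUpper}. Since $n<(s+1)Z$, Lemmas~\ref{LemYes} and~\ref{LemNo} show that $\kappa(P)\leq s$ iff $f$ has an aSST with at most $n$ states and $k$ registers. A bimachine for $f$ and the binary notation of $n$ are computable in polynomial time. Hence Theorem~\ref{ThBinary} follows from Part~2 of Proposition~\ref{PropLines}.

For Theorem~\ref{ThUnary} we start from Part~1 and use a layered automaton with one full path for each point of the list. Then $B\leq d|P|$ and $s\leq|P|$. Thus $n$ is polynomially bounded and can be written in unary. \qed
\end{proof}

\begin{remark}\label{RemSeq}
In the proof of Theorem~\ref{ThUnary} there are only polynomially many well-formed words. Their prefix tree, with a sink and with the values of $f$ as final outputs, is an aSST with one register. Hence the problem remains NP-hard for functions given by sequential transducers.
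\end{remark}

\section{Minimization of bimachines}\label{SecBim}

In Lemma~\ref{LemYes}, the register that answers a question depends on the state. This is not possible in a bimachine, and we need a different reduction.

\begin{theorem}\label{ThBim}
Let $0<\epsilon\leq 1$. Given a bimachine for a total function $f:\Sigma^*\to\{1\}^*$ and a number $m$ in unary, it is NP-hard to distinguish the following cases:
\begin{enumerate}
\item some bimachine for $f$ satisfies $|L|+|R|\leq m$,
\item every bimachine for $f$ satisfies $\max(|L|,|R|)>m^{2-\epsilon}$.
\end{enumerate}
\end{theorem}

Consider a hypergraph whose edges all have $2g+1$ vertices. A colouring with two colours is \emph{balanced} if every edge has at most $g+1$ vertices of each colour. It is \emph{proper} if every edge contains both colours. Austrin, Guruswami and H{\aa}stad \cite{AGH17} proved that, for every fixed $g\geq 1$, it is NP-hard to distinguish such hypergraphs with a balanced colouring from those without a proper colouring. For $g=1$ this is the classical problem of two-colouring a $3$-uniform hypergraph.

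\subsection{A function computing inner products}

Fix $g\geq 1$ with $3/(g+2)\leq\epsilon$, and let $r=2g+1$. Let $\tuple{V,E}$ be an $r$-uniform hypergraph with $E\neq\emptyset$, and fix a linear order on $V$. We put
$$N=2r|E|^2+2,\qquad M=2N+1,\qquad m=2NM^{g+1}.$$
The alphabet consists of \emph{left letters} $[e,i,a]$ and \emph{right letters} $\tuple{e,i,a}$, where $e\in E$, $1\leq i\leq r$ and $0\leq a<M$. Let $e=\{x_1<\dots<x_r\}$ be an edge, and let $\alpha\in\{0,\dots,M-1\}^V$ vanish outside $e$. We define
\begin{align*}
u(e,\alpha)&=[e,1,\alpha(x_1)]\dots[e,r,\alpha(x_r)],\\
v(e,\alpha)&=\tuple{e,1,\alpha(x_1)}\dots\tuple{e,r,\alpha(x_r)}.
\end{align*}
In both words the $i$-th letter \emph{refers to} the vertex $x_i$. The well-formed words are now the words $u(e,\alpha)\,v(e',\beta)$. We put
$$f\bigl(u(e,\alpha)\,v(e',\beta)\bigr):=\alpha\cdot\beta=\sum_{x\in V}\alpha(x)\beta(x),$$
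and $f(w):=0$ for all other words.

\subsection{Colourings and bimachines}

The product $\alpha(x)\beta(x)$ can be output in the second half of the word if the left automaton carries $\alpha(x)$ there. It can be output in the first half if the right automaton carries $\beta(x)$. A colouring makes this choice for each vertex.

\begin{lemma}\label{LemCol}
Let $V$ be partitioned into $V_L$ and $V_R$ such that every edge has at most $c$ vertices in $V_L$ and at most $c'$ vertices in $V_R$. Then we can construct in polynomial time a bimachine for $f$ with $|L|\leq NM^c$ and $|R|\leq NM^{c'}$.
\end{lemma}
\begin{proof}
On a nonempty prefix of $u(e,\alpha)\,v(e',\beta)$, the left automaton stores the length of the prefix, the edge $e$, the edge $e'$ once it has appeared, and the values $\alpha(x)$ with $x\in e\cap V_L$ read so far. Together with an initial state and a failure state, this gives at most $2r|E|^2M^c+2\leq NM^c$ states. The right automaton is symmetric and stores the values $\beta(x)$ with $x\in e'\cap V_R$.

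At each position, the two states and the current letter determine whether the word is well-formed. If it is, we output $\alpha(x)\beta(x)$ at a left letter that refers to $x\in V_R$, and at a right letter that refers to $x\in V_L$. One factor is part of the letter. The other is either stored, or known to be zero because $x$ lies outside the other edge. All remaining outputs are $0$. Every nonzero term of $\alpha\cdot\beta$ is output exactly once. \qed
\end{proof}

An arbitrary bimachine need not store individual coordinates. Nevertheless it determines a colouring.

\begin{lemma}\label{LemProper}
If $f$ has a bimachine with $|L|<M^r$ and $|R|<M^r$, then the hypergraph has a proper colouring.
\end{lemma}
\begin{proof}
For each edge $e$ there are $M^r$ words $u(e,\alpha)$. Two of them, with vectors $\alpha\neq\alpha'$, have the same left state. Put $a_e=\alpha-\alpha'$. Likewise two distinct words $v(e,\beta)$ and $v(e,\beta')$ have the same right state, and we put $b_e=\beta-\beta'$. Both vectors are nonzero and vanish outside $e$. Part~2 of Lemma~\ref{LemShared} gives
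$$a_e\cdot b_{e'}=0\qquad\text{for all }e,e'\in E.$$

Let $x_e\in e$ be the least vertex at which $a_e$ is nonzero. Let $y_e\in e$ be the greatest vertex at which $b_e$ is nonzero. If $x_e=y_{e'}$, then the sum $a_e\cdot b_{e'}$ has exactly one nonzero term, which is impossible. Colour all vertices $x_e$ red and all other vertices blue. Then every edge $e$ contains the red vertex $x_e$ and the blue vertex $y_e$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{ThBim}]
Lemma~\ref{LemCol} with $V_L=V$ provides the input bimachine. Since $g$ is fixed, $m$ is polynomially bounded. If there is a balanced colouring, Lemma~\ref{LemCol} gives a bimachine with $|L|+|R|\leq m$. If there is no proper colouring, then by Lemma~\ref{LemProper} and $m<M^{g+2}$ every bimachine for $f$ satisfies
$$\max(|L|,|R|)\geq M^{2g+1}>m^{2-3/(g+2)}\geq m^{2-\epsilon}.$$
The claim follows from the result of \cite{AGH17}. \qed
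\end{proof}

Taking $\epsilon=1$ and $n=k=m$, and using Proposition~\ref{PropUpper} and Remark~\ref{RemBim}, we obtain:

\begin{corollary}\label{CorBim}
Given a total rational function and numbers $n,k$ in unary, it is NP-complete to decide whether the function has a bimachine with $|L|\leq n$ and $|R|\leq k$. Equivalently, unary state-register minimization of total functions is NP-complete for aSSTs with independent flows and a fixed output register.
\end{corollary}

\section{Comparison to previous minimization results}\label{SecComp}

The closest earlier work is \cite{BLR26}. It proves NP-completeness of register minimization when the underlying automaton is prescribed and updates may be partial. In Theorems~\ref{ThUnary} and~\ref{ThBinary} the automaton is free, all updates are total, and the number of registers is fixed. Corollary~\ref{CorBim} shows that the NP upper bound of \cite{BLR26} for independent flows is optimal.

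An aSST with one register is a sequential transducer. These transducers have canonical minimal forms and can be minimized in polynomial time \cite{Cho03}. By Remark~\ref{RemSeq}, allowing a second register makes minimization NP-hard for the same inputs. If instead the number of states is unrestricted, the problem is in PSPACE \cite{DRT16}. A binary bound on the states raises the complexity to NEXPTIME.

For cost register automata over a field, Benalioua, Lhote and Reynier \cite{BLR24} relate states to the components of an invariant and registers to its dimension. Our line covers express a similar geometric view for appending updates. The covering problems also have predecessors. Hitting problems with axis-parallel lines were studied by Hassin and Megiddo \cite{HM91}, and the exponential rise in complexity for graphs described by decision diagrams was studied in \cite{FKVV99}.

Filiot, Gauwin and Lhote \cite{FGL19} minimize bimachines in polynomial time, where a bimachine is called minimal if its two automata cannot be made coarser. A function may have several minimal bimachines of different sizes. By Theorem~\ref{ThBim}, unless P${}={}$NP, no polynomial-time algorithm always returns a bimachine with at most $\mathrm{opt}^{2-\epsilon}$ states, where $\mathrm{opt}$ is the least total number of states.

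\section{Conclusion}\label{SecConc}

We have shown that state-register minimization for appending streaming string transducers is NP-complete for unary bounds and NEXPTIME-complete for binary bounds. For bimachines the unary problem is NP-complete as well, with an almost quadratic approximation gap. All lower bounds for total functions rest on the same restriction: prefixes that share a state can have only few output differences.

Our reductions use input alphabets that grow with the instance, and we have not treated fixed input alphabets. Two questions on bimachines also remain. One is the exact complexity for binary bounds. The other is whether, for total functions, a bimachine of size polynomial in the optimum can be found in polynomial time.

\begin{thebibliography}{99}

\bibitem{AC10} Alur, R., \v{C}ern\'y, P.: Expressiveness of streaming string transducers. In: FSTTCS 2010. LIPIcs, vol.~8 (2010)

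\bibitem{AGH17} Austrin, P., Guruswami, V., H{\aa}stad, J.: $(2+\varepsilon)$-Sat is NP-hard. SIAM J. Comput. 46(5) (2017)

\bibitem{BCPS03} B\'eal, M.-P., Carton, O., Prieur, C., Sakarovitch, J.: Squaring transducers: an efficient procedure for deciding functionality and sequentiality. Theor. Comput. Sci. 292(1) (2003)

\bibitem{BLR24} Benalioua, Y.I., Lhote, N., Reynier, P.-A.: Minimizing cost register automata over a field. In: MFCS 2024. LIPIcs (2024)

\bibitem{BLR26} Benalioua, Y.I., Lhote, N., Reynier, P.-A.: Minimizing streaming string transducers: an algebraic approach. arXiv:2604.11567 (2026)

\bibitem{Cho03} Choffrut, C.: Minimizing subsequential transducers: a survey. Theor. Comput. Sci. 292(1) (2003)

\bibitem{DRT16} Daviaud, L., Reynier, P.-A., Talbot, J.-M.: A generalised twinning property for minimisation of cost register automata. In: LICS 2016 (2016)

\bibitem{vEB97} van Emde Boas, P.: The convenience of tilings. In: Complexity, Logic, and Recursion Theory. Marcel Dekker (1997)

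\bibitem{FKVV99} Feigenbaum, J., Kannan, S., Vardi, M.Y., Viswanathan, M.: The complexity of problems on graphs represented as OBDDs. Chicago J. Theor. Comput. Sci. (1999)

\bibitem{FGL19} Filiot, E., Gauwin, O., Lhote, N.: Logical and algebraic characterizations of rational transductions. Log. Methods Comput. Sci. 15(4) (2019)

\bibitem{Fur84} F\"urer, M.: The computational complexity of the unconstrained limited domino problem (with implications for logical decision problems). In: Logic and Machines. LNCS, vol.~171. Springer (1984)

\bibitem{GMS18} Gerdjikov, S., Mihov, S., Schulz, K.U.: Space-efficient bimachine construction based on the equalizer accumulation principle. arXiv:1803.04312 (2018)

\bibitem{GI83} Gurari, E.M., Ibarra, O.H.: A note on finite-valued and finitely ambiguous transducers. Math. Systems Theory 16 (1983)

\bibitem{HM91} Hassin, R., Megiddo, N.: Approximation algorithms for hitting objects with straight lines. Discrete Appl. Math. 30 (1991)

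\bibitem{Karp72} Karp, R.M.: Reducibility among combinatorial problems. In: Complexity of Computer Computations. Plenum Press (1972)

\bibitem{Pol74} Poljak, S.: A note on stable sets and colorings of graphs. Comment. Math. Univ. Carolinae 15 (1974)

\bibitem{RS91} Reutenauer, C., Sch\"utzenberger, M.-P.: Minimization of rational word functions. SIAM J. Comput. 20(4) (1991)

\bibitem{SH85} Stearns, R.E., Hunt III, H.B.: On the equivalence and containment problems for unambiguous regular expressions, regular grammars and finite automata. SIAM J. Comput. 14(3) (1985)

\end{thebibliography}

\end{document}
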